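# A short proof of Gröhn's gradient characterization for $f''+Af=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_1,f_2$ be linearly independent solutions of $f''+Af=0$ in the unit disc, and let $u=-\log (f_1/f_2)^{\#}$. Gröhn proved that a weighted bound on $\nabla u$ is equivalent to weighted bounds on $A$ and $(f_1/f_2)^{\#}$. We prove the full weighted theorem using only Cauchy's estimate and one differentiation at a maximum point. No univalent function theory is needed. The proof gives explicit constants and applies to arbitrary plane domains and non-radial weights.

## 1. Introduction

Throughout, $A$ is analytic in a domain $\Omega\subset\mathbb C$, and $f_1,f_2$ are linearly independent analytic solutions of
$$f''+Af=0$$
in $\Omega$. With $w^{\#}=|w'|/(1+|w|^2)$ denoting the spherical derivative, put
$$\sigma=(f_1/f_2)^{\#},\qquad u=-\log\sigma .$$

A *regular weight* on the unit disc $\mathbb D$ is a bounded, continuous, radial function $\omega:\mathbb D\to(0,\infty)$ such that for each $s\in[0,1)$ there is $C_s\ge1$ with
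$$C_s^{-1}\omega(y)\le\omega(x)\le C_s\,\omega(y),\qquad 0\le x\le y\le x+s(1-x)<1. \tag{1}$$

Our subject is the following theorem. Its case $\omega(z)=1-|z|^2$ is the leading result in the abstract of [2].

**Theorem A** (Gröhn [2, Theorem 13]). *Let $\Omega=\mathbb D$, and let $\omega$ be a regular weight with $\sup_{\mathbb D}\omega(z)/(1-|z|)<\infty$. Then*
$$\sup_{\mathbb D}\omega|\nabla u|<\infty\quad\Longleftrightarrow\quad \sup_{\mathbb D}\omega^2|A|<\infty\ \text{ and }\ \sup_{\mathbb D}\omega\sigma<\infty .$$

### Previous proofs

The only proof of the weighted theorem that I know is the one in [2].

For "$\Rightarrow$", it introduces a weighted distance along hyperbolic geodesics, proves a Harnack-type inequality for $|f_1|^2+|f_2|^2$ in that distance, and applies Cauchy's formula.

The harder implication "$\Leftarrow$" has three ingredients:

1. A 2002 theorem of Yamashita bounds $|\nabla u(z)|$ in terms of two radii. One is the radius of univalence of $f_1/f_2$ at $z$. The other is the radius within which $f_1/f_2$ omits the value antipodal to its value at $z$.
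2. The first radius is bounded below using the chain rule for the Schwarzian derivative and Nehari's univalence criterion [5].
3. The second radius is bounded below by estimating spherical distances.

For $\omega(z)=1-|z|^2$, Gröhn notes that the theorem also follows by combining Yamashita's results with a theorem of Arbeláez and Mejía [1, Theorem 6]. That case belongs to the theory of spherical linear invariance of Ma and Minda [4]. My descriptions of Yamashita's results and of [1, Theorem 6] follow [2].

### What is new

We replace all three ingredients by one elementary inequality:
$$\tfrac12|\nabla u(a)|\le \frac1r+\max_{|z-a|\le r}\sqrt{|A(z)|+\sigma(z)^2}. \tag{2}$$
It is proved in a few lines of calculus, and both coefficients on the right are best possible. For "$\Rightarrow$" we keep Gröhn's idea of using Cauchy's formula, but need no auxiliary distance. The outcome is a more general and quantitative theorem.

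**Theorem B.** *Let $\omega:\Omega\to(0,\infty)$ be any function, and suppose there are constants $c,C>0$ such that for every $a\in\Omega$,*
$$|z-a|\le c\,\omega(a)\quad\Longrightarrow\quad z\in\Omega\ \text{ and }\ \omega(a)\le C\omega(z). \tag{3}$$
*Put $G=\sup_\Omega\omega|\nabla u|$ and $S=\sup_\Omega\omega\sqrt{|A|+\sigma^2}$. Then*
$$G\le 2CS+\frac2c,\qquad S\le\frac{\sqrt3}{c}\,e^{cCG/2}.$$
*In particular, $G$ is finite if and only if $S$ is finite.*

The devices behind (2) are classical. Maximizing a quantity multiplied by the distance to the boundary is familiar from Landau's proof of Bloch's theorem and from Zalcman's lemma [8]. Using the first-order condition at an extremum is in the spirit of the Marty relation, and of Pommerenke's bound for the order of a linearly invariant family by its Schwarzian norm [6]. The identities in Step 1 below are equivalent to those of [2, Theorem 5], and we derive them again.

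Section 2 contains the entire proof of Theorems A and B. Section 3 contains complements that the proof does not use.

## 2. The proof

### Step 1. Two identities

Regard $F=(f_1,f_2)$ as a map into $\mathbb C^2$ with its Hermitian product and norm, so that $F''=-AF$. The Wronskian $W=f_1f_2'-f_1'f_2$ is a non-zero constant, so $F$ has no zeros. Multiplying $F$ by a constant, we may assume $|W|=1$. Then $\sigma=|F|^{-2}$ and $u=\log|F|^2$.

Write $\partial,\bar\partial$ for the Wirtinger derivatives, and set
$$p=\partial u=\frac{\langle F',F\rangle}{|F|^2},\qquad\text{so that}\qquad |\nabla u|=2|p|.$$
The quotient rule gives
$$\partial p=-A-p^2,\qquad \bar\partial p=\frac{|F'|^2}{|F|^2}-|p|^2=\sigma^2. \tag{4}$$
The last equality is Lagrange's identity $|F|^2|F'|^2-|\langle F',F\rangle|^2=|W|^2$.

### Step 2. Two estimates on a disc

**Lemma.** *Let $D=\{z:|z-a|\le r\}\subset\Omega$, where $r>0$, and let $K,M\ge0$.*

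*(a) If $|p|\le K$ on $D$, then $r\sigma(a)\le e^{Kr}$ and $r^2|A(a)|\le2e^{Kr}$.*

*(b) If $|A|+\sigma^2\le M^2$ on $D$, then $|p(a)|\le M+1/r$.*

*Proof of (a).* The gradient of $\log|F|$ has length $|p|\le K$, so $|F|\le e^{Kr}|F(a)|$ on $D$. Cauchy's estimate gives
$$r^j|F^{(j)}(a)|\le j!\,e^{Kr}|F(a)|,\qquad j=1,2.$$
Now use $\sigma\le|F'|/|F|$, which follows from (4), and $|A|=|F''|/|F|$.

*Proof of (b).* Let $Q$ be the maximum of $(r-|z-a|)\,|p(z)|$ on $D$, attained at $b$. Since $r|p(a)|\le Q$, it suffices to show that $Q\le1+Mr$. We may assume $Q>1$.

Put $d=r-|b-a|\in(0,r]$, and choose $\eta$ with $|\eta|=1$ and $\eta p(b)=-Q/d$. The point $b+t\eta$ is at distance at least $d-t$ from $\partial D$ for $0\le t<d$. Hence
$$h(t):=-\operatorname{Re}\big(\eta\,p(b+t\eta)\big)\le\frac{Q}{d-t},\qquad 0\le t<d,$$
with equality at $t=0$. Comparing derivatives at $t=0$ and using (4), we get
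$$\frac Q{d^2}\ \ge\ h'(0)=-\operatorname{Re}\big(\eta^2\partial p(b)+\bar\partial p(b)\big)=\frac{Q^2}{d^2}+\operatorname{Re}\big(\eta^2A(b)\big)-\sigma(b)^2\ \ge\ \frac{Q^2}{d^2}-M^2 .$$
Thus $(Q-1)^2\le Q^2-Q\le M^2r^2$, as required. ∎

Part (b) is inequality (2).

### Step 3. Inserting the weight

*Proof of Theorem B.* Fix $a\in\Omega$ and take $r=c\,\omega(a)$. By (3), $D\subset\Omega$ and $1/\omega\le C/\omega(a)$ on $D$.

If $S<\infty$, part (b) with $M=CS/\omega(a)$ gives
$$\omega(a)|\nabla u(a)|\le 2CS+2/c.$$
If $G<\infty$, part (a) with $K=CG/(2\omega(a))$ gives
$$c^2\omega(a)^2\big(|A(a)|+\sigma(a)^2\big)\le2e^{Kr}+e^{2Kr}\le3e^{cCG}.$$
Take suprema over $a$. ∎

*Proof of Theorem A.* We only have to check (3). Choose $c>0$ so that $c\,\omega(a)\le(1-|a|)/2$ for all $a\in\mathbb D$. If $|z-a|\le c\,\omega(a)$, then $z\in\mathbb D$. The numbers $x=\min(|a|,|z|)$ and $y=\max(|a|,|z|)$ satisfy
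$$y-x\le(1-|a|)/2\le(1-x)/2 .$$
So (1) gives $\omega(a)\le C_{1/2}\,\omega(z)$. ∎

## 3. Complements

### The corollaries in [2], and other weights

Taking $\omega(z)=1-|z|^2$ gives [2, Corollary 14]: the function $(1-|z|^2)|\nabla u|$ is bounded if and only if $(1-|z|^2)^2|A|$ is bounded and $f_1/f_2$ is normal.

By (4),
$$\Delta u=4\sigma^2,\qquad |F'|^2/|F|^2=\tfrac14|\nabla u|^2+\sigma^2 .$$
So if (3) holds and $\omega^2|A|$ is bounded, then the four functions
$$\omega|\nabla u|,\qquad \omega\sigma,\qquad \omega|F'|/|F|,\qquad \omega^2\Delta u$$
are all bounded as soon as one of them is. This contains [2, Corollary 15].

Condition (3) also covers $\omega(z)=\operatorname{dist}(z,\partial\Omega)$ on any proper subdomain of $\mathbb C$, and $\omega\equiv1$ on $\mathbb C$.

### The coefficients in (2) are best possible

Suppose that part (b) of the Lemma always held with the conclusion $|p(a)|\le\alpha M+\beta/r$. We test this at $a=0$. The formula for $p$ does not depend on the normalization of $W$.

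* For $F=(e^z,\varepsilon e^{-z})$ we have $A=-1$. As $\varepsilon\to0^+$, we have $p(0)\to1$, and $\sigma\to0$ uniformly on each disc. So $1\le\alpha+\beta/r$ for every $r>0$, and $\alpha\ge1$.
* For $F=(z-1,\varepsilon)$ we have $A=0$. As $\varepsilon\to0^+$, we have $|p(0)|\to1$, and $\sigma\to0$ uniformly on $|z|\le r$ when $r<1$. So $1\le\beta/r$ for every $r<1$, and $\beta\ge1$.

### A by-product: the sharp growth of $A$ when the solutions are bounded

If $f_1,f_2$ are bounded in $\mathbb D$, then $(1-|z|)^\alpha|A(z)|$ is bounded for $\alpha=3$ by Steinmetz [7]. The same holds for $\alpha=5/2$ by Gröhn [3, Theorem 6], even for Bloch solutions. It can fail for $\alpha=2$ by [2, Theorem 1]. The best exponent is left open in [2, Section 2.1]. The identities (4) show that every $\alpha>2$ works.

**Proposition.** *Let $\Omega=\mathbb D$, and suppose that $|F(z)|=O((1-|z|)^{-\gamma})$ for some $\gamma\ge0$. Then*
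$$|A(z)|=O\Big((1-|z|)^{-2}\log^2\frac e{1-|z|}\Big).$$
*This order of growth is attained by an equation whose solutions are all bounded.*

*Proof.* Cauchy's estimate gives $|F'(z)|=O((1-|z|)^{-\gamma-1})$. Since $1=|W|\le|F||F'|$, both $|F|$ and $1/|F|$ are bounded by a constant times a power of $1/(1-|z|)$.

Fix $a\in\mathbb D$, let $r=(1-|a|)/2$, and put $v=u-\min_D u$. Then
$$0\le v\le N:=B\log\frac e{1-|a|}\quad\text{on }D,$$
with $B\ge1$ independent of $a$. By (4), on $D$,
$$A=-\partial^2v-p^2,\qquad \partial\bar\partial(v^2)=2|p|^2+2v\sigma^2\ge2|p|^2 .$$

Rescale a fixed bump function to get a smooth $\chi\ge0$ that is radial about $a$, is supported in the interior of $D$, and has area integral $1$. Its second derivatives have $L^1$ norms $O(r^{-2})$. The mean value property and integration by parts give
$$|A(a)|=\Big|\int A\chi\Big|\le\int v\,|\partial^2\chi|+\frac12\int v^2\,|\partial\bar\partial\chi|=O(N^2/r^2).$$
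This proves the estimate.

For sharpness we use Gröhn's example from [2, Theorem 1(i)]. Let $L(z)=\log\frac{2i}{1-z}$ with $0<\operatorname{Im}L<\pi$, and let $f_1=\exp(iL^2/(8\pi))$. Since
$$\log|f_1|=-\frac{\operatorname{Im}L}{4\pi}\log\frac2{|1-z|},$$
we have $(|1-z|/2)^{1/4}\le|f_1|\le1$. Hence $f_1$ and $f_2=f_1\int_0^zf_1(\zeta)^{-2}\,d\zeta$ are bounded, linearly independent solutions for $A=-f_1''/f_1$. Differentiation gives
$$A(z)\sim\frac{L(z)^2}{16\pi^2(1-z)^2}\qquad(z\to1).\qquad∎$$
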